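\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\agm}{agm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\mathsf w}
\newcommand{\cc}{\mathsf c}
\newcommand{\en}{\mathsf e}
\newcommand{\ent}{\mathsf s}
\newcommand{\KK}{\mathbf K}

\title{The Pillowcase Distribution:\\ Sharp Concentration and Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

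\begin{document}
\maketitle

\begin{abstract}
Under the pillowcase weights of Eskin and Okounkov, a large random Young diagram approaches a limit shape, and the two components of its 2-quotient approach each other. We sharpen both statements for diagrams with a fixed number $n$ of cells. The largest difference between corresponding diagonals of the two components is $(\frac1{2\pi}+o(1))\log n$. We find the logarithmic asymptotics of its entire upper tail, which changes behavior at $n^{1/4}$ and ends in a rate function given by elliptic integrals. We also prove that the shape satisfies a large deviation principle whose rate function is half of the one for uniform partitions.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{pillowcase} is the quotient of a flat torus by $z\mapsto-z$. Its branched coverings carry quadratic differentials, and they serve as lattice points in the strata of the moduli space of such differentials. By counting them with characters of the symmetric group, Eskin and Okounkov \cite{EO} expressed the volumes of the strata through weighted averages over Young diagrams. The volumes have since been reached by other routes as well; see \cite{CMS,MP}. Our subject is the random diagrams themselves.

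A partition is \emph{balanced} if its 2-core is empty. We take as a definition the hook formula for the weights found by R\'ios-Zertuche \cite[Proposition 1.3]{RZ}.

\begin{definition}[Pillowcase distribution]
The \emph{pillowcase weight} of a balanced partition is
\[
\w(\lambda)=\left(\frac{\prod\text{odd hook lengths of }\lambda}{\prod\text{even hook lengths of }\lambda}\right)^2,
\]
and all other partitions have weight zero. For even $n$, the \emph{pillowcase distribution} on partitions of $n$ is $\P_n(\lambda)=\w(\lambda)/Z_n$.
\end{definition}

Throughout, $n$ is even. From \cite{EO} and \cite[Section 3]{RZ} we know that
\begin{equation}\label{eq:Z}
\sum_nZ_nq^n=\prod_{i\ge1}(1-q^{2i})^{-1/2},\qquad Z_n\sim\mathrm{const}\cdot n^{-7/8}e^{\pi\sqrt{n/6}}.
\end{equation}

Let $S(\lambda)=\{\lambda_i-i+\frac12\}_{i\ge1}$. The \emph{2-quotient} $(\alpha,\beta)$ of a balanced $\lambda$ is given by
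\[
S(\alpha)=\{j+\tfrac12:j\in\Z,\ 2j+\tfrac12\in S(\lambda)\},\qquad S(\beta)=\{j+\tfrac12:j\in\Z,\ 2j+\tfrac32\in S(\lambda)\},
\]
and it satisfies $|\alpha|+|\beta|=|\lambda|/2$.

\begin{definition}[Discrepancy]
For $j\in\Z$, let $H(j)$ be the number of cells of content $j$ in $\alpha$ minus the number of cells of content $j$ in $\beta$. The \emph{discrepancy} of $\lambda$ is $D=\max_j|H(j)|$.
\end{definition}

For example, $\lambda=(4,2)$ has $\alpha=(1)$, $\beta=(2)$ and $D=1$. We have $D=0$ exactly when $\alpha=\beta$, and always $D\le\sqrt{n/2}$. If both components are rescaled as diagrams of $n/4$ cells, the uniform distance between their contours is $\sqrt{8/n}\,D$.

The two probabilistic results of \cite{RZ} are the following. The rescaled contours of $\alpha$ and $\beta$ are more than a fixed $\varepsilon$ apart, in a Sobolev norm, with probability $O(e^{-K_\varepsilon\sqrt n})$ \cite[Proposition 1.4]{RZ}. The limit shape of $\lambda$ is the curve $e^{-\pi x/\sqrt6}+e^{-\pi y/\sqrt6}=1$ of uniform partitions \cite[Proposition 1.5]{RZ}. These leave open how close the components really are, and how unlikely a given deviation is. We know of no later published work that answers either question.

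We begin with the typical distance, which we determine in every region of the diagram in Section \ref{sec:typical}. Put
\[
\Lambda_s(\gamma)=\frac1{\pi^2}\arsinh^2\frac{\sinh(\gamma/2)}{\cosh s},\qquad m(s)=\min_{\gamma>0}\frac{1+\Lambda_s(\gamma)}{\gamma}.
\]

\begin{theorem}\label{thm:typical}
As $n\to\infty$,
\[
\frac D{\log n}\longrightarrow\frac1{2\pi}\qquad\text{in $\P_n$-probability.}
\]
More generally, let $I\subseteq\R$ be a closed interval of positive length at distance $s$ from $0$. For either sign, $\max\{\pm H(j):\pi j/\sqrt{6n}\in I\}/\log n\to m(s)/2$ in probability.
\end{theorem}

Here $\Lambda_0(\gamma)=\gamma^2/4\pi^2$ and $m(0)=1/\pi$. For $s\neq0$ the function $\Lambda_s$ is not quadratic, so away from the center the extremes of $H$ are not governed by its variance alone.

Next we treat all larger values of $D$. Let $\KK,\KK'$ be the complete elliptic integrals of the first kind with moduli $\kappa$ and $\sqrt{1-\kappa^2}$. Define $J$ on $(0,1/\sqrt2)$ parametrically by
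\begin{equation}\label{eq:J}
t=\frac{\sqrt{2\kappa}}\pi\,\KK',\qquad J(t)=\frac4\pi\,\kappa\,\KK\KK'-\log\frac{1+\kappa}{1-\kappa},\qquad0<\kappa<1,
\end{equation}
and let $J(1/\sqrt2)=\log4$. The following is proved in Sections \ref{sec:moderate} and \ref{sec:far}.

\begin{theorem}\label{thm:tails}
The following estimates hold uniformly in the integer $k$ as $n\to\infty$.
\begin{itemize}
\item[(a)] If $\frac1{2\pi}\log n\le k\le n^{1/4}\log n$, then
\[
\log\P_n(D\ge k)=\frac12\log n-(1+o(1))\frac{2\pi^2k^2}{\log n}.
\]
\item[(b)] If $1\le k\le\sqrt{n/2}$, then
\[
\log\P_n(D\ge k)=-nJ(k/\sqrt n)+O(\sqrt n).
\]
\end{itemize}
\end{theorem}

Since $\KK\to\pi/2$ and $\KK'\sim\log(1/\kappa)$ as $\kappa\to0$, we have $J(t)\sim\pi^2t^2/\log t^{-2}$ as $t\to0$. So the main term of (b) dominates wherever (a) stops. In particular,
\[
\log\P_n(D\ge k)\sim-\frac{\pi^2k^2}{\log\min(\sqrt n,\,n/k^2)}\qquad\text{for }\log n\ll k\ll\sqrt n.
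\]

Finally we turn to the shape of $\lambda$. Its \emph{rescaled contour} $L_\lambda$ is the piecewise linear function with
\[
L_\lambda(t)=t+\sqrt{2/n}\;\#\{x\in S(\lambda):x>\sqrt{2n}\,t\}\qquad\text{for }\sqrt{2n}\,t\in\Z.
\]
It lies in the set $\mathcal C$ of 1-Lipschitz functions $\Omega\ge|t|$ with $\int(\Omega-|t|)\,dt\le1$, which is compact in the uniform norm. Write $\ent(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. In Section \ref{sec:ldp} we prove:

\begin{theorem}\label{thm:ldp}
Under $\P_n$, the contour $L_\lambda$ satisfies the large deviation principle in $\mathcal C$ with speed $\sqrt n$ and rate function
\[
\mathcal I(\Omega)=\frac\pi{\sqrt6}-\frac1{\sqrt2}\int_\R\ent\Big(\frac{1-\Omega'(t)}2\Big)\,dt.
\]
\end{theorem}

This is half of the rate function that Dembo, Vershik and Zeitouni \cite{DVZ} obtained for uniform partitions, and it vanishes only at the limit shape. It is therefore the rate function of a uniformly chosen diagram built from $2\times2$ blocks. This confirms, at the level of large deviations, the near-uniformity anticipated in \cite{RZ}.

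\begin{remark}
The squared Sobolev norm of $H$ is at most $C\|H\|_2\|H'\|_2\le CD^{1/2}n^{3/4}$. Thus Theorem \ref{thm:tails} bounds the probability of a macroscopic Sobolev distance by $e^{-cn}$. That speed can also be extracted from the energy estimate in \cite[Section 3]{RZ}, which is our starting point for part (b). Its error $O(\sqrt n)$ makes it useless for $k\le n^{1/4}$, where a different method is needed. We do not determine the term of second order in Theorem \ref{thm:typical}.
\end{remark}

The method combines several known ideas. The weights are squared Cauchy determinants \cite{EO}, as in Gaudin's two-component lattice gas \cite{Gaudin}. A random shift makes them determinantal, as in Borodin's periodic Schur process \cite{Borodin}. After a particle-hole involution \cite{BOO} we obtain a limit of orthogonal polynomial ensembles, a class that is closed under exponential tilting. We compare test functions with resolvents, as Breuer and Duits do \cite{BD}, and obtain covariance bounds that hold for all tilts at once. These show that different scales are nearly independent. The maximum is then found by Kistler's multiscale second moment method \cite{Kistler}, which was applied to random unitary matrices in \cite{ABB}. Exponents like $\Lambda_s$ are familiar from block Toeplitz determinants with jumps \cite{BEV}. Our use of rational functions for large tilts was suggested by the Zolotarev bounds of \cite{BT}, and the conditioning on the size goes back to Fristedt \cite{Fristedt}.

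\section{A determinantal description}\label{sec:det}

In this section we embed $\P_n$ in a family of determinantal processes. Positive constants $C,c$ may change from line to line. We write $\|\cdot\|_2$ for the $\ell^2$, $L^2$ and Hilbert--Schmidt norms, and $\TV$ for total variation.

\begin{definition}[Maya sets]
Let $\Z'=\Z+\frac12$ and $\sigma(x)=(-1)^{x-1/2}$. A \emph{Maya set} is a set $S\subset\Z'$ that differs from $\{x<0\}$ at finitely many sites. We attach to it
\begin{gather*}
\xi_x=\sigma(x)\big(1_S(x)-1_{x<0}\big),\qquad X(f)=\sum_xf(x)\xi_x,\\
\cc=X(\sigma),\qquad\en=X(x\sigma)=\sum_x|x\xi_x|,\qquad h(u)=\sum_{x>u}\xi_x\quad(u\in\Z).
\end{gather*}
\end{definition}

Each Maya set is uniquely of the form $S(\lambda)+\cc$, and we put $\w(S)=\w(\lambda)$. We have $\en=|\lambda|+\cc^2/2$ and $\sum|\xi_x|\le2\sqrt\en$. The number $X(1)$ is the difference between the charges of $S$ on the two sublattices. So $X(1)=0$ if and only if $\lambda$ is balanced and $\cc$ is even, and then $h(2j+\cc)=H(j)$. Since
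\begin{equation}\label{eq:shift}
\xi_{x+1}(S+1)=-\xi_x(S)+1_{x=-1/2},\qquad\en(S+1)=\en(S)+\cc(S)+\tfrac12,
\end{equation}
we have $X(1)=1$ if and only if $\lambda$ is balanced and $\cc$ is odd.

Let $Y=\{x:x\sigma(x)<0\}=\{\pm\frac32,\pm\frac72,\dots\}$, and put $\eta_x=1_Y(x)+\xi_x$. Thus $\eta$ is $1_S$ with particles and holes exchanged on the sublattice $\sigma=-1$. The set $Y$ is the zero set of
\[
G(z)=\frac{\sqrt\pi}{\Gamma(\frac34-\frac z2)\Gamma(\frac34+\frac z2)}.
\]
Put $\varpi(x)=|G'(x)|$ on $Y$ and $\varpi(x)=|G(x)|$ on $\Z'\setminus Y$. The reflection formula gives $\varpi(x)=(j-1)!!/j!!\asymp|x|^{-1/2}$ for $|x|=j+\frac12$.

\begin{lemma}\label{lem:coulomb}
If $X(1)\in\{0,1\}$, then
\[
\log\w(S)=\sum_{x\ne y}\xi_x\xi_y\log|x-y|+2\sum_x\xi_x\log\varpi(x).
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:coulomb}]
The hook lengths are the positive differences $x-y$ with $x\in S$, $y\notin S$. Hence
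\[
\log\w(S)=-2\sum_{y<x}\sigma(x)\sigma(y)1_S(x)(1-1_S(y))\log(x-y).
\]
Substitute $1_S=1_{x<0}+\sigma\xi$. The constant term vanishes, the quadratic term is as stated, and the coefficient of $\xi_x$ is $-2\sum_{0<y<|x|}\sigma(y)\log(|x|-y)=2\log\varpi(x)$.
\end{proof}

\begin{definition}[Tilted ensembles]
Let $N$ be a large real parameter, and write $T=\log N$. For bounded $f:\Z'\to\R$ and $d\in\{0,1\}$, let $\P^f_d$ be the probability measure on Maya sets with $X(1)=d$ that is proportional to $\w(S)e^{-\en/N+X(f)}$. We omit $d$ or $f$ when it is zero, and we put $\Phi(f)=\log\E e^{X(f)}$.
\end{definition}

These measures exist by \eqref{eq:Z}, and $\P_n$ is $\P$ conditioned on $\cc=0$, $\en=n$. Let $\mathcal F_d$ be the space of entire functions $GR$ with $R$ rational and $R(z)=O(z^{d-1})$ at infinity. Put $\phi=(f-x\sigma/N)/2$. Let $\mathcal V_d^f$ be the closure of $e^\phi\mathcal F_d$ in $\ell^2(\Z')$, and let $K_d^f$ be the orthogonal projection onto it. Its kernel is real and symmetric.

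\begin{proposition}\label{prop:det}
Under $\P_d^f$ the process $\eta$ is determinantal with kernel $K_d^f$. Moreover,
\begin{equation}\label{eq:onepoint}
\P^f(\xi_x\ne0)\le Ce^{2\|f\|_\infty-|x|/N}.
\end{equation}
There is a real unit vector $\varphi$ with $K_1^f-K^f=\varphi\otimes\varphi$, and $\Theta(x,y)=(x-y)K^f(x,y)$ satisfies
\begin{equation}\label{eq:CD}
\Theta(x,y)=\psi(x)\varphi(y)-\varphi(x)\psi(y),\qquad\psi=\Theta\varphi.
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:det}]
Let $Y_M=Y\cap[-M,M]$ and $G_M=G/\prod_{y\in Y_M}(z-y)$. The functions $G_MP$, with $P$ a polynomial of degree less than $|Y_M|+d$, form spaces that increase to $\mathcal F_d$. The corresponding projections converge strongly to $K_d^f$. They are the kernels of the orthogonal polynomial ensembles with $|Y_M|+d$ particles and probabilities proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ie^{2\phi(x_i)}G_M(x_i)^2$. Write the indicator of the particles as $1_{Y_M}+\xi$ and expand the logarithm of this product. By Lemma \ref{lem:coulomb} it is $\log\w(S)-\en/N+X(f)$ plus a constant. So the ensemble, with the sites of $Y\setminus Y_M$ added, is $\P_d^f$ conditioned on $\eta=1$ on $Y\setminus Y_M$. Letting $M\to\infty$ proves the first claim.

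The space $\mathcal V^f$ is the closed span of the vectors $\delta_y+\sum_{x\notin Y}a_{xy}\delta_x$, $y\in Y$, where
\[
a_{xy}=\frac{e^{\phi(x)-\phi(y)}G(x)}{G'(y)(x-y)},\qquad a_{xy}^2\le Ce^{2\|f\|_\infty-(|x|+|y|)/N}\Big(\frac1{(x-y)^2}+\frac1{|x||x-y|}\Big).
\]
Hence $1-K^f(y,y)\le\sum_xa_{xy}^2$ for $y\in Y$. For $x\notin Y$ the vector $\delta_x-\sum_ya_{xy}\delta_y$ is orthogonal to $\mathcal V^f$, so $K^f(x,x)\le\sum_ya_{xy}^2$. These sums give \eqref{eq:onepoint} at sites of modulus at least $N$. At the other sites it is trivial. In particular $\Theta$ is Hilbert--Schmidt.

For finite $M$ the two projections differ by a projection of rank one. So $K_1^f-K^f=\varphi\otimes\varphi$ in the limit, and $\|\varphi\|_2^2=\E_1^fX(1)-\E^fX(1)=1$. The Christoffel--Darboux formula for finite $M$ gives, in the limit,
\[
\varphi(x)\Theta(y,z)+\varphi(y)\Theta(z,x)+\varphi(z)\Theta(x,y)=0.
\]
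Multiplying by $\varphi(z)$ and summing over $z$ gives \eqref{eq:CD}.
\end{proof}

We record some identities. Since $K^g$ is a projection,
\begin{equation}\label{eq:cov}
\Cov^g(X(f),X(f_1))=\tfrac12\sum_{x,y}K^g(x,y)^2(f(x)-f(y))(f_1(x)-f_1(y)).
\end{equation}
In particular $\Var^g\xi_x=\sum_{y\ne x}K^g(x,y)^2$ and $\Var^gX(f)\le2\sum f(x)^2\Var^g\xi_x$. Differentiating $\Phi$ gives
\begin{gather}
\Phi(f)=\E X(f)+\int_0^1(1-t)\Var^{tf}X(f)\,dt,\label{eq:taylor}\\
\Phi(f+f_1)-\Phi(f)-\Phi(f_1)=\int_0^1\!\!\int_0^1\Cov^{sf+tf_1}(X(f),X(f_1))\,ds\,dt.\label{eq:add}
\end{gather}
The projection $K_t=K_d^{f+tg}$ onto $e^{tg/2}\mathcal V_d^f$ satisfies $\dot K_t=\frac12(gK_t+K_tg)-K_tgK_t$. Therefore, for bounded $f_1$,
\begin{equation}\label{eq:dot}
\|\dot K_t\|\le\|g\|_\infty,\qquad\|\dot K_t\|_2^2=\tfrac12\Var_d^{f+tg}X(g),\qquad\|[\dot K_t,f_1]\|_2\le3\|g\|_\infty\|[K_t,f_1]\|_2.
\end{equation}

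The ensemble with $d=1$ supplies an approximate symmetry $h\mapsto-h$.

\begin{lemma}\label{lem:sym}
We have $|\E h(u)|\le C$ for all $u$. If $\|f\|_\infty+\TV(f)=O(1)$, then $\Phi(-f)=\Phi(f)+O(1)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:sym}]
Let $f^*(x)=-f(x+1)$. By \eqref{eq:shift},
\begin{equation}\label{eq:odd}
\P_1^f(S+1)=\P^{f^*-\sigma/N}(S).
\end{equation}
Passing from $\P_1^f$ to $\P^f$ changes the mean of $\xi_x$ by $\varphi(x)^2$. Removing the tilt $\sigma/N$ changes it by at most $CN^{-1}e^{-|x|/N}$, by \eqref{eq:cov} and \eqref{eq:onepoint}. Thus
\[
\sum_x|\E^f\xi_{x+1}+\E^{f^*}\xi_x|\le C.
\]
For $f=0$ this bounds $\E h(u+1)+\E h(u)$, and hence $\E h(u)$. For $tf$ it gives $\E^{tf}X(f)=\E^{tf^*}X(f^*)+O(1)$, so $\Phi(f)=\Phi(f^*)+O(1)$. Finally, $|X(f^*)-X(-f)|\le\TV(f)$.
\end{proof}

\section{Covariances}\label{sec:cov}

Here we prove bounds whose constants do not depend on the tilt. For $u\in\Z$ and $\ell\ge\frac12$, let $\chi_{u,\ell}$ be the function that is $0$ to the left of $u-\ell$, is $1$ to the right of $u+\ell$, and is linear in between. Put $h_\ell(u)=X(\chi_{u,\ell})$. This is an average of values of $h$ near $u$. In particular $h_{1/2}=h$, $|h_\ell-h|\le\ell$, and $|\E h_\ell(u)|\le C$.

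\begin{definition}[Profiles]
For $0<a\le b$, an \emph{$(a,b)$-profile at $u$} is a Lipschitz function $f$ on $\R$ with
\[
|f(u+x)|\le\min(1,b/|x|),\qquad|f'(u+x)|\le\min(1/a,1/|x|,b/x^2).
\]
\end{definition}

For example, $\chi_{u,a}-\chi_{u,b}$ is an $(a,b)$-profile at $u$.

\begin{lemma}\label{lem:cov}
Let $g$ be bounded and let $f$ be an $(a,b)$-profile at $u$. The following hold with an absolute constant $C$.
\begin{itemize}
\item[(a)] $\Var^gX(f)\le C\log(2b/a)$.
\item[(b)] Suppose $f$ is supported in $[u-b,u+b]$, $|f_1|\le1$, and $f_1$ is $\frac1b$-Lipschitz on $[u-2b,u+2b]$. Then $|\Cov^g(X(f),X(f_1))|\le C$. Hence, for fixed $\gamma,\gamma_1$,
\[
\Phi(\gamma f+\gamma_1f_1)=\Phi(\gamma f)+\Phi(\gamma_1f_1)+O(1).
\]
\item[(c)] If $b\ge4N(\|g\|_\infty+T)$, then $\sum_{|x|>b/2}\P^g(\xi_x\ne0)\le1$, and $\Var^gh_a(u)\le C\log(2b/a)$ for $|u|\le b/2$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:cov}]
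Write $K=K^g$, $z=u+i\ell$ with $\ell>0$, and $r(x)=\ell/(x-z)$. Multiplication by $r$ maps $\{F\in\mathcal F_0:F(z)=0\}$ into $\mathcal F_0$. So $(1-K)rK$ has rank at most one and norm at most one, and the same holds for $\bar r$. Thus $\|[K,r]\|_2^2\le2$, that is,
\begin{equation}\label{eq:chordal}
\sum_{x,y}K(x,y)^2d_\ell(x,y)^2\le2,\qquad d_\ell(x,y)=\frac{\ell|x-y|}{|x-z||y-z|}.
\end{equation}
For (a) and (b) we measure $x,y$ from $u$ and assume $|x|\le|y|$.

Let $\ell$ be the point of $[a,b]$ nearest to $|y|$. We claim that $|f(x)-f(y)|\le Cd_\ell(x,y)$. If $|y|\le a$ or $|x-y|\le|y|/2$, this follows from the bound on $f'$. Otherwise $d_\ell\ge\frac14\min(1,b/|x|)$, and it follows from the bound on $f$. Replacing $\ell$ by a nearby number $2^ja$ changes $d_\ell$ by a bounded factor. Now (a) follows from \eqref{eq:cov} and \eqref{eq:chordal}.

For (b) we may assume $|x|\le b$. If $|y|>2b$, then $d_b(x,y)\ge c$. If $2^{-j}b<|y|\le2^{1-j}b$ with $j\ge0$, then
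\[
|f(x)-f(y)||f_1(x)-f_1(y)|\le C\frac{|x-y|}{|y|}\cdot\frac{|x-y|}b\le C2^{-j}d_{2^{-j}b}(x,y)^2.
\]
Sum over $j$ using \eqref{eq:chordal}, and then apply \eqref{eq:add}.

The first claim of (c) follows from \eqref{eq:onepoint}. On $[u-b,u+b]$ the function $\chi_{u,a}-\frac12$ agrees with an $(a,2b)$-profile. The difference contributes a bounded variance by the first claim, and $X(1)=0$.
\end{proof}

\section{The kernel at short distances}\label{sec:local}

We now describe the kernel at distances much smaller than $N$. We allow a slowly varying external field, which is needed for Theorem \ref{thm:ldp}.

\begin{proposition}\label{prop:local}
Let $\|p\|_\infty+\|p'\|_\infty=O(1)$ and $f(x)=\sigma(x)p(x/N)$. There are signs $\epsilon_x$ and real sequences $A,B$, of size $O(T)$, such that
\begin{gather}
\epsilon_x\epsilon_y(x-y)K^f(x,y)=A(x)B(y)-B(x)A(y),\label{eq:AB}\\
|A(x)-A(y)|+|B(x)-B(y)|\le CT\sqrt{|x-y|/N}\qquad\text{for $x-y$ even.}\label{eq:holder}
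\end{gather}
Let $\omega(u)$ be the value of \eqref{eq:AB} at $\{x,y\}=\{u\pm\frac12\}$ with $\sigma(x)=1$. Then, uniformly in $x$ and $u$,
\[
\rho(x):=\P^f(x\in S)=\frac1{1+e^{2x/N-2p(x/N)}}+o(1),
\qquad\text{and, if $p=0$,}\quad|\omega(u)|=\frac1{\pi\cosh(u/N)}+o(1).
\]
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $UF=F(\cdot+2)$. Since $G(z+2)/G(z)=-(z+\frac12)/(z+\frac32)$, the spaces $\mathcal F_d$ are invariant under $U$. Hence
\[
UK_d^fU^{-1}=K_d^{f+g},\qquad g=Uf-f-2\sigma/N,\qquad\|g\|_\infty\le C/N.
\]
The first bound in \eqref{eq:dot}, for both values of $d$, gives $\|U\varphi-\epsilon\varphi\|_2\le C/N$ for some sign $\epsilon$.

Next, $\|\Theta\|_2\le CNT$. Indeed, take $\ell=4NT$, and use \eqref{eq:chordal} when $|x|,|y|\le\ell$ and \eqref{eq:onepoint} otherwise. The last bound in \eqref{eq:dot}, applied to truncations of the function $x$, and Gronwall's inequality give $\|U\Theta U^{-1}-\Theta\|_2\le CT$. Therefore $\|\psi\|_2\le CNT$ and $\|U\psi-\epsilon\psi\|_2\le CT$.

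Choose signs with $\epsilon_{x+2}=\epsilon\epsilon_x$, and put $A(x)=\epsilon_x\psi(x)/\sqrt N$ and $B(x)=\epsilon_x\sqrt N\varphi(x)$. Then \eqref{eq:AB} is \eqref{eq:CD}, and \eqref{eq:holder} follows from the Cauchy--Schwarz inequality. The inequality $\|F\|_\infty^2\le2\|F\|_2\|UF-F\|_2$ gives $A=O(T)$ and $B=O(1)$. Consequently,
\begin{equation}\label{eq:frozen}
\epsilon_x\epsilon_y(x-y)K^f(x,y)=\omega(u)\frac{\sigma(x)-\sigma(y)}2+O\Big(T^2\min\big(1,\sqrt{\ell/N}\big)\Big)\quad\text{if }|x-u|,|y-u|\le\ell.
\end{equation}

In the sum $\rho(x)(1-\rho(x))=\sum_{y\ne x}K^f(x,y)^2$, the terms with $x-y$ even or $|x-y|>\sqrt N$ thus contribute $o(1)$. This has two consequences. First,
\begin{equation}\label{eq:omega}
\rho(x)(1-\rho(x))=\tfrac{\pi^2}4\,\omega(x+\tfrac12)^2+o(1).
\end{equation}
Second, by \eqref{eq:cov}, if we vary $p$ in a bounded Lipschitz direction $p_1$, then $\rho(x)$ varies at the rate
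\begin{equation}\label{eq:response}
2p_1(x/N)\rho(x)(1-\rho(x))+o(1).
\end{equation}

Suppose that $p=0$. Translation by $2$ amounts to adding $-2/N$ to $p$, so
\[
\rho(x+2)-\rho(x)=-\tfrac4N\big(\rho(x)(1-\rho(x))+o(1)\big).
\]
Transposition of diagrams gives $\rho(-x)=1-\rho(x)$. Also $\rho(x+1)=\rho(x)+O(1/N)$, by \eqref{eq:odd} and $\varphi^2=B^2/N$. So $\rho(\pm\frac12)\to\frac12$, and the difference equation gives the formula for $\rho$ when $x/N$ is bounded. By \eqref{eq:onepoint} it holds uniformly. Then \eqref{eq:omega} gives $|\omega|$. For general $p$, integrate \eqref{eq:response} along $tp$, $0\le t\le1$.
\end{proof}

\section{Exponential moments}\label{sec:moments}

In this section we compute $\E e^{\gamma h(u)}$ to logarithmic accuracy, first for fixed $\gamma$ and then for large $\gamma$.

\begin{proposition}\label{prop:fixed}
Fix $\gamma\in\R$ and $\delta>0$. Uniformly in $u\in\Z$ and in $a,b\in\frac12\Z$ with $\frac12\le a\le b\le N^{1-\delta}$,
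\[
\Phi\big(\gamma(\chi_{u,a}-\chi_{u,b})\big)=\Lambda_{u/N}(\gamma)\log(b/a)+o(T).
\]
Moreover, $\log\E e^{\gamma h(u)}=\Lambda_{u/N}(\gamma)T+o(T)$ uniformly for $|u|\le NT^2$. In particular $\Lambda_s$ is convex.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:fixed}]
For a finite interval $I$, put $K_I=1_IK1_I$ and $\mathsf B=1_IK1_{I^c}$. Then $\mathsf B\mathsf B^*=K_I(1-K_I)$ and $\E\exp(\gamma\sum_I\eta_x)=\det(1+(e^\gamma-1)K_I)$. Hence
\begin{equation}\label{eq:product}
\Phi(\gamma1_I)+\Phi(-\gamma1_I)=\log\det\big(1+4\sinh^2(\gamma/2)\,\mathsf B\mathsf B^*\big).
\end{equation}
The square root of the right side is a Lipschitz function of $\mathsf B$ in the Hilbert--Schmidt norm. Indeed, the sequence of singular values is a 1-Lipschitz function of $\mathsf B$ with values in $\ell^2$, and $t\mapsto\sqrt{\log(1+Ct^2)}$ is Lipschitz.

Let $\ell\le N^{1-\delta}$ lie in $\frac12\Z$, and let $I=(v,v')$, where $v<v'$ are two of the points $u$, $u+4\ell$, $u+8\ell$. Each of the following steps changes $\mathsf B$ by $O(1)$ in Hilbert--Schmidt norm, up to isometries.
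\begin{itemize}
\item Keep only the entries for which $x$ and $y$ are within $\ell$ of the same endpoint of $I$. The others have $|x-y|\ge\ell$ and are controlled by \eqref{eq:chordal}.
\item Drop the error term in \eqref{eq:frozen}. This leaves the direct sum of four matrices $[|\omega(u)|/(x+y)]$, two for each endpoint, in which $x$ and $y$ run through progressions of step $2$ in $(0,\ell]$.
\item Identify sequences with step functions, and replace each matrix by the operator with kernel $|\omega(u)|/(2(x+y))$ on $L^2(\frac12,\ell)$.
\end{itemize}
In logarithmic coordinates the last operator is convolution with $|\omega(u)|/(4\cosh(t/2))$ on an interval of length $\log2\ell$. Its symbol is $\pi|\omega(u)|/(2\cosh\pi y)$. By the first Szeg\H o theorem for truncated convolutions \cite{KMS}, the trace of a smooth function of this operator, vanishing at $0$, is asymptotically $\frac1{2\pi}\log\ell$ times the integral of that function of the symbol. So \eqref{eq:product} equals
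\[
\frac{4\log\ell}{2\pi}\int_\R\log\Big(1+\frac{\sinh^2\theta}{\cosh^2\pi y}\Big)dy+o(T),\qquad\sinh\theta=\frac{\sinh(\gamma/2)}{\cosh(u/N)}.
\]
The integral is $2\theta^2/\pi$, as one sees by writing $\cosh^2t+\sinh^2\theta=\cosh(t+\theta)\cosh(t-\theta)$ and differentiating twice in $\theta$. Thus \eqref{eq:product} equals $4\Lambda_{u/N}(\gamma)\log\ell+o(T)$.

Put $f_v=\chi_{v,1/2}-\chi_{v,\ell}$, so that $1_I=f_v-f_{v'}+(\chi_{v,\ell}-\chi_{v',\ell})$. By Lemma \ref{lem:cov}(b), $\Phi$ is additive on these three terms up to $O(1)$. The last term contributes $O(1)$, by \eqref{eq:taylor} and Lemma \ref{lem:cov}(a). Using Lemma \ref{lem:sym}, we find
\[
\Phi(\gamma f_v)+\Phi(\gamma f_{v'})=2\Lambda_{u/N}(\gamma)\log\ell+o(T).
\]
This holds for all three pairs $v<v'$, so $\Phi(\gamma f_u)=\Lambda_{u/N}(\gamma)\log\ell+o(T)$. Taking $\ell=a$ and $\ell=b$ and using Lemma \ref{lem:cov}(b) again gives the first claim.

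For the second, write $\chi_{u,1/2}=f_u+\chi_{u,\ell}$ with $\ell=\lfloor N^{1-\delta}\rfloor$. Lemma \ref{lem:cov}(c) gives $\Phi(\gamma\chi_{u,\ell})=O(\delta T+\log T)$. Apply Lemma \ref{lem:cov}(b) and let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $N\to\infty$ and $\gamma\to\infty$, then $\log\E e^{\pm\gamma h(u)}\le(1+o(1))\gamma^2T/4\pi^2$ uniformly in $u$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $R$ be a quotient of two polynomials of degree $k$ without real zeros. The elements of $\mathcal F_0$ divisible by the denominator are mapped by $R$ onto those divisible by the numerator. So $\mathcal V$ and $R\mathcal V$ share a closed subspace of codimension at most $k$ in each. The projections onto $R\mathcal V$ and $|R|\mathcal V$ have the same diagonal. It follows that
\begin{equation}\label{eq:rational}
\big|\E^{\log|R|^2}X(\chi)-\E X(\chi)\big|\le k\qquad\text{whenever }0\le\chi\le1.
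\end{equation}
We will approximate a step by $\log|R|^2$.

Let $a=\gamma$ and $b=\gamma NT$. All tilts below have size $O(\gamma)$, so Lemma \ref{lem:cov}(c) applies. If $|u|>b/2$, it gives $\log\E e^{\pm\gamma h(u)}\le\gamma$. So assume $|u|\le b/2$. Fix a small $\theta>0$, on which constants may depend, and put
\[
F(y)=\log\Big|\frac{y+e^{i\theta}}{y-e^{i\theta}}\Big|^2,\qquad\mu=\int_\R F(y)\frac{dy}y,\qquad\zeta_\ell(x)=\frac1\mu\int_{-\infty}^{(x-u)/\ell}F(y)\frac{dy}y.
\]
Expanding in series gives $\mu=16\sum_{j\ge1\text{ odd}}j^{-2}\cos j\theta=2\pi(\pi-2\theta)$. We have $|(y\partial_y)^jF|\le C\min(|y|,1/|y|)$ for $j\le2$. So $\zeta_\ell-\chi_{u,\ell}$ is a bounded multiple of an $(\ell,\ell)$-profile.

For $0<t\le\gamma$, let
\[
k=\Big\lceil\frac{t\log(b/a)}\mu\Big\rceil,\qquad R(x)=\prod_{j=1}^k\frac{x-u+e^{i\theta}y_j}{x-u-e^{i\theta}y_j},\qquad y_j=a(b/a)^{j/k}.
\]
Then $\log|R|^2=\sum_jF((x-u)/y_j)$ is a Riemann sum, in the variable $\log y$, for
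\[
\frac k{\log(b/a)}\int_a^bF\Big(\frac{x-u}y\Big)\frac{dy}y=(t+O(1))(\zeta_a-\zeta_b).
\]
The error is at most the total variation of the integrand, which is $O(\min(|x-u|/a,1,b/|x-u|))$. The same holds after applying $(x-u)\partial_x$. So $\log|R|^2=t(\zeta_a-\zeta_b)+f_0$, where $f_0$ is a bounded multiple of an $(a,b)$-profile. Hence
\[
g:=t\chi_{u,a}-\log|R|^2=t(\chi_{u,a}-\zeta_a)+t(\zeta_b-\chi_{u,b})+t\chi_{u,b}-f_0.
\]
By Lemma \ref{lem:cov}, along the segment of tilts from $\log|R|^2$ to $t\chi_{u,a}$ we have $\Var X(g)=O(\gamma^2+T)$ and $\Var h_a(u)=O(T)$. The Cauchy--Schwarz inequality and \eqref{eq:rational} now give
\[
\E^{t\chi_{u,a}}h_a(u)\le\E h_a(u)+k+O(\gamma\sqrt T+T)=tT/\mu+o(\gamma T).
\]
Integrate over $t$, use $|h-h_a|\le\gamma$, and let $\theta\to0$. For the other sign, use $1/R$.
\end{proof}

The lower bounds rest on the following estimate.

\begin{lemma}\label{lem:cauchy}
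Let $a,\tau>0$ and $x_i,y_i\in W_i:=[ae^{i\tau},ae^{(i+1/2)\tau}]$ for $1\le i\le k$. Then
\[
\det\Big[\frac1{x_i+y_j}\Big]^2\ge e^{-\pi^2k/\tau}\prod_i(x_i+y_i)^{-2}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
In Cauchy's formula, each pair $i<j$ contributes the factor
\[
\frac{(1-x_i/x_j)(1-y_i/y_j)}{(1+x_i/y_j)(1+y_i/x_j)}\ge\tanh^2\frac{(j-i-\frac12)\tau}2.
\]
By convexity, $\sum_{j\ge1}\log\coth((j-\frac12)\tau/2)\le\tau^{-1}\int_0^\infty\log\coth(t/2)\,dt=\pi^2/4\tau$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\gamma\to\infty$ and $\gamma\le T^4$, then $\log\E e^{\pm\gamma h(0)}=(1+o(1))\gamma^2T/4\pi^2$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Proposition \ref{prop:upper}, it suffices to bound the sum over the two signs from below. That sum is the limit of \eqref{eq:product} for $I=(0,M)$ as $M\to\infty$. Expanding the determinant, we see that for every $k$ it is at least
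\begin{equation}\label{eq:minors}
2k(\gamma-1)+\log\sum\big(\text{$2k\times2k$ minors of }[K(x,y)]_{x>0>y}\big)^2.
\end{equation}

Fix $\delta>0$, and consider only sites with $|x|\le N^{1-\delta}$. Apply to $(A,B)$ the linear map that takes its values at $\pm\frac12$ to $(1,\pm1)$. This map has norm $O(T)$ and determinant $-2/\omega(0)$. So, at the price of a factor $-\omega(0)/2$ in \eqref{eq:AB}, we may assume that $A=1+o(1)$ and $B=\sigma+o(1)$.

Let $\tau=2\pi^2/\gamma$, $a=\gamma^2$ and $k=\lfloor(1-2\delta)T/\tau\rfloor$. In each window $W_i$ of Lemma \ref{lem:cauchy}, choose sites $x_i<x_i'$ and $y_i<y_i'$, with $\sigma=1$ at the unprimed sites and $\sigma=-1$ at the primed ones. There are at least $\prod_ic(\tau ae^{i\tau})^4$ choices. Consider the minor with rows $\mathcal X=\{x_i,x_i'\}$ and columns $\mathcal Y=\{-y_i,-y_i'\}$. Okada's identity \cite[Theorem 4.2]{Okada} (see also \cite[Section 1]{IOTZ}) states that
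\[
\det\Big[\frac{A(x)B(y)-B(x)A(y)}{x-y}\Big]_{\mathcal X\times\mathcal Y}=\pm\frac{\det\big[A(t)t^j\ \big|\ B(t)t^j\big]_{t\in\mathcal X\cup\mathcal Y,\ 0\le j<2k}}{\prod_{\mathcal X\times\mathcal Y}(x-y)}.
\]
Expand the numerator along its first $2k$ columns into products of two Vandermonde determinants. Along the ordered set $\mathcal X\cup\mathcal Y$, the sequence $A$ is positive and $B$ alternates in sign. So all terms of the expansion have the same sign. Keeping only the term in which the first $2k$ columns use the rows $\{x_i,-y_i'\}$, we see that the minor has modulus at least
\[
c^k\det\Big[\frac1{x_i+y_j}\Big]\det\Big[\frac1{x_i'+y_j'}\Big].
\]
By Lemma \ref{lem:cauchy}, the sum in \eqref{eq:minors} is at least $(c\tau^4)^ke^{-2\pi^2k/\tau}$. So \eqref{eq:minors} is at least $k(\gamma-O(\log\gamma))=(1-2\delta-o(1))\gamma^2T/2\pi^2$.
\end{proof}

\section{Fixing the size}\label{sec:size}

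We now transfer these estimates to $\P_n$. In Sections \ref{sec:size}--\ref{sec:moderate} we take
\[
N=\sqrt{24n}/\pi,\qquad\text{so that}\qquad T=\tfrac12\log n+O(1).
\]

\begin{proposition}\label{prop:size}
We have $\P(\cc=0,\en=n)\asymp N^{-2}$, and hence $\P_n\le CN^2\P$. Uniformly over $f$ with $\|f\|_\infty+\TV(f)\le T^4$,
\[
\E_ne^{X(f)}=(1+o(1))\,\E e^{X(f)}.
\]
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:size}]
The ratio of the two expectations is $\P^f(\cc=0,\en=n)/\P(\cc=0,\en=n)$. So it suffices to show that, along any sequence of such functions $f$, the quantity $N^2\P^f(\cc=0,\en=n)$ has one and the same positive limit.

Let $b=NT^5$ and $\|g\|_\infty\le2T^4$. By \eqref{eq:cov}, $\Var^gh(v)=\sum_{x>v>y}K^g(x,y)^2$. The two claims of Lemma \ref{lem:cov}(c) show that this is $O(T)$ for all $v\in\Z$. Decomposing $f$ into steps, we get
\begin{equation}\label{eq:TV}
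|\Cov^g(X(f),X(f_1))|\le CT^5\|f_1\|_\infty.
\end{equation}

Under $\P$ the variables $\cc$ and $|\lambda|$ are independent and even, with laws proportional to $e^{-\cc^2/2N}$ and $Z_{|\lambda|}e^{-|\lambda|/N}$. By \eqref{eq:Z} and the choice of $N$, the vector $V=(N^{-1/2}\cc,N^{-3/2}(\en-n))$ converges in law to a nondegenerate centered Gaussian. It has the same limit under $\P^f$. To see this, fix $t\in\R^2$ and let
\[
f_1=\sigma\cdot(t_1N^{-1/2}+t_2N^{-3/2}x)1_{|x|\le b}.
\]
By \eqref{eq:onepoint}, $t\cdot V$ equals $X(f_1)-t_2N^{-3/2}n$ with probability $1-o(1)$ under both measures. By the same bound, $\Var^{sf_1}X(f_1)=O(1)$ for bounded $s$. So the Laplace transform of $X(f_1)-t_2N^{-3/2}n$ under $\P$ converges to the Gaussian one. By \eqref{eq:add} and \eqref{eq:TV}, passing to $\P^f$ changes its logarithm by $O(T^{10}N^{-1/2})$.

It remains to dominate the characteristic function. Let $g$ be real and finitely supported, and write $P=K^f$. Then
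\begin{align*}
|\E^fe^{iX(g)}|^2&=|\det(1+(e^{ig}-1)P)|^2=\det\big(1-Pe^{-ig}(1-P)e^{ig}P\big)\\
&\le\exp\Big(-\tfrac12\sum_{x,y}P(x,y)^2|e^{ig(x)}-e^{ig(y)}|^2\Big).
\end{align*}
By truncation the resulting inequality holds for all real $g$. By \eqref{eq:dot} and \eqref{eq:TV}, $\|K^f-K\|_2^2\le CT^9$. So Proposition \ref{prop:local} gives $|P(j-\frac12,j+\frac12)|\ge c$ for all but $O(T^9)$ of the integers $|j|\le N$.

Take $g=\sigma\cdot(\theta_1+\theta_2x)$ with $|\theta_i|\le\pi/2$, and put $\Delta=\min(1,\theta_1^2+N^2\theta_2^2)$. The formula for the Dirichlet kernel gives $\sum_{|j|\le N}\sin^2(\theta_1+j\theta_2)\ge cN\Delta$, and each term is $O(\Delta)$. Therefore
\[
|\E^fe^{i\theta_1\cc+i\theta_2\en}|\le e^{-cN\Delta}.
\]
Now use Fourier inversion on $(2\Z)^2$ and dominated convergence. They show that $N^2\P^f(\cc=0,\en=n)$ tends to four times the limiting Gaussian density at $0$.
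\end{proof}

\section{The typical discrepancy}\label{sec:typical}

We can now prove Theorem \ref{thm:typical}. Let $I$ be an interval. By \eqref{eq:onepoint} and Proposition \ref{prop:size}, $h$ vanishes outside $[-NT^2,NT^2]$, except with $\P_n$-probability $O(e^{-T^2/2})$. Since $\Lambda_s$ decreases in $|s|$, Propositions \ref{prop:fixed} and \ref{prop:size} and a union bound give, for fixed $a,\gamma>0$,
\begin{equation}\label{eq:union}
\P_n\Big(\max_{u\in NI}\pm h(u)\ge aT\Big)\le N^{1+\Lambda_s(\gamma)-\gamma a+o(1)},\qquad s=\operatorname{dist}(0,I).
\end{equation}
The next statement shows that this is sharp.

\begin{proposition}\label{prop:second}
Let $I$ be an interval of positive length, $s\in I$, and $\gamma,\varepsilon>0$. Put $a=\Lambda_s'(\gamma)$ and $\iota=\gamma a-\Lambda_s(\gamma)$. For either sign, the probability
\[
\P_n\Big(\max_{u\in NI}\pm h(u)\ge(a-\varepsilon)T\Big)
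\]
tends to $1$ if $\iota<1$. If $\iota\ge1$, it is at least $N^{1-\iota-\varepsilon}$ for large $n$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:second}]
We treat the plus sign; the other is identical. Fix a large integer $r$ and then a small $\delta>0$. Let $\ell_i=\frac12\lfloor N^{1-i/r}\rfloor$ for $1\le i\le r$, and write
\[
h(u)=h_{\ell_1}(u)+\sum_{i=1}^{r-1}X_i(u),\qquad X_i=h_{\ell_{i+1}}-h_{\ell_i}.
\]
By \eqref{eq:taylor} and Lemma \ref{lem:cov}(c), $\log\E e^{\pm\sqrt r\,h_{\ell_1}(u)}\le CT+o(T)$ for $|u|\le NT$, with $C$ independent of $r$. So, for large $r$, under both $\P$ and $\P_n$,
\begin{equation}\label{eq:coarse}
\max_{|u|\le NT}|h_{\ell_1}(u)|\le r^{-1/4}T\quad\text{except with probability }O(N^{-r^{1/4}/2}).
\end{equation}

Let $\mathcal B\subset NI$ be a block of $2\ell_1$ consecutive integers within $N/T$ of $sN$. For $u\in\mathcal B$, let $E_u$ be the event that $|X_i(u)-aT/r|<\delta T$ for all $i$. Let $\mathbb Q$ be either $\P$ or $\P_n$. By Lemma \ref{lem:cov}(b) and Propositions \ref{prop:fixed} and \ref{prop:size}, for fixed $\gamma_i$ and uniformly in $u$,
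\[
\log\E_{\mathbb Q}\exp\sum_i\gamma_iX_i(u)=\frac Tr\sum_i\Lambda_s(\gamma_i)+o(T).
\]
Since $\Lambda_s$ is smooth, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives $\mathbb Q(E_u)\ge N^{-\iota(r-1)/r-o(1)}$.

For $u,v\in\mathcal B$, let $j$ be the least index in $\{2,\dots,r-1\}$ with $|u-v|>4\ell_j$, and let $j=r$ if there is none. There are $O(N^{(2r-j)/r})$ pairs with a given $j$. For $j<r$, Lemma \ref{lem:cov}(b) separates $\sum_{i\ge j}X_i(v)$ from $\sum_iX_i(u)$. Markov's inequality for the exponential of $\gamma$ times their sum gives, for all $j$,
\[
\mathbb Q(E_u\cap E_v)\le N^{-\iota(2r-1-j)/r+2r\gamma\delta+o(1)}.
\]
The second moment inequality now yields
\begin{equation}\label{eq:PZ}
\mathbb Q\Big(\bigcup_{u\in\mathcal B}E_u\Big)\ge\min_{2\le j\le r}N^{((1-\iota)(j-1)-1)/r-2r\gamma\delta-o(1)}.
\end{equation}
We may assume that $a/r+r\delta<\varepsilon/4$ and $r^{-1/4}<\varepsilon/4$. If $\iota\ge1$, the claim follows from \eqref{eq:coarse} and \eqref{eq:PZ} with $\mathbb Q=\P_n$.

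Suppose that $\iota<1$, and take $\mathbb Q=\P$. Choose an integer $v$ at distance between $\ell_1$ and $2\ell_1$ to the right of $\mathcal B$, and let
\[
F_{\mathcal B}=\Big\{\max_{u\in\mathcal B}h(u)-h_{\ell_1}(v)\ge(a-\tfrac34\varepsilon)T\Big\}.
\]
By \eqref{eq:coarse} and \eqref{eq:PZ}, $\P(F_{\mathcal B})\ge N^{-\iota/r-2r\gamma\delta-o(1)}$. Since $\chi_{u,1/2}-\chi_{v,\ell_1}\ge0$, this event is increasing in $\eta$. It depends only on an interval of length at most $5\ell_1$, and we can find $cN^{1/r}/T$ blocks for which these intervals are disjoint.

Determinantal processes with projection kernels are negatively associated \cite{Lyons}: increasing events that depend on disjoint sets of sites are negatively correlated, and so are decreasing ones. So the probability that no $F_{\mathcal B}$ occurs is at most $\prod(1-\P(F_{\mathcal B}))$. For small $\delta$ this is at most $e^{-N^c}$. We conclude with $\P_n\le CN^2\P$ and \eqref{eq:coarse}.
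\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Under $\P_n$ we have $H(j)=h(2j)$. Also $2j/N=\pi j/\sqrt{6n}$ and $|h(u+1)-h(u)|\le1$. So the upper bound follows from \eqref{eq:union}.

The function $\iota(\gamma)=\gamma\Lambda_s'(\gamma)-\Lambda_s(\gamma)$ is nondecreasing and vanishes at $0$. The function $(1+\Lambda_s)/\gamma$ has derivative $(\iota-1)/\gamma^2$ and tends to infinity at $0$ and at $\infty$. So there is a least $\gamma_*$ with $\iota(\gamma_*)=1$, and $m(s)=\Lambda_s'(\gamma_*)$. Apply Proposition \ref{prop:second} at the point of $I$ nearest to $0$, and let $\gamma\uparrow\gamma_*$.
\end{proof}

\section{Moderate tails}\label{sec:moderate}

This section proves Theorem \ref{thm:tails}(a). We need to know how the weight reacts when a few sites are changed. Suppose that $\xi$ and $\xi+\zeta$ come from Maya sets with $X(1)=0$, that both are supported in $[-n,n]$, and that $\xi$ has discrepancy $D$. By Lemma \ref{lem:coulomb}, passing from the first to the second changes $\log\w$ by
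\begin{equation}\label{eq:flip}
\sum_{x\ne y}\zeta_x\zeta_y\log|x-y|+O\Big((1+D)\log n\sum_x|\zeta_x|\Big).
\end{equation}
Here we used summation by parts to get $\sum_{y\ne x}\xi_y\log|x-y|=O((1+D)\log n)$.

\begin{definition}[Padding]
The \emph{padding} of a balanced partition $\mu$ with $|\mu|\le n$ is obtained by adding $n-|\mu|$ cells to its first row.
\end{definition}

Padding moves one element of $S(\mu)$ by an even distance. So the result is balanced, $D$ changes by at most $1$, and $\log\w$ changes by $O((1+D)\log n)$.

\begin{proof}[Proof of Theorem \ref{thm:tails}(a)]
We must show that $\log\P_n(D\ge k)=T-(1+o(1))\pi^2k^2/T$. Passing to subsequences, we may assume that $k/T$ has a limit in $[1/\pi,\infty]$. If the limit is finite, the claim follows from \eqref{eq:union} and Proposition \ref{prop:second} with $s=0$, where $\gamma=2\pi^2a$ and $\iota=\pi^2a^2$.

Suppose that $k/T\to\infty$, so that powers of $N$ are negligible. The upper bound follows from Proposition \ref{prop:upper} with $\gamma=2\pi^2k/T$, a union bound over $|u|\le n$, and $\P_n\le CN^2\P$.

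For the lower bound, assume first that $k\le T^4$, and put $\gamma=k/T$. By Propositions \ref{prop:lower} and \ref{prop:size}, $(\gamma^2T)^{-1}\log\E_ne^{t\gamma h(0)}\to t^2/4\pi^2$ for every real $t$. The G\"artner--Ellis theorem gives $\log\P_n(h(0)>k)\ge-(1+o(1))\pi^2k^2/T$.

Now let $T^4<k\le n^{1/4}\log n$. Let $n'$ be an even integer nearest to $n-k^2N/T^3$. Then $n'\sim n$, and $\log(Z_{n'}/Z_n)=O(k^2/T^3)$ by \eqref{eq:Z}. By Theorem \ref{thm:typical}, the partitions $\mu$ of $n'$ with $D\le T$ have total weight at least $Z_{n'}/2$. Put
\[
k'=k+\lceil T\rceil+2,\qquad a=kT^2,\qquad\tau=\frac{\log(N/T^7)}{k'}.
\]
The windows $W_1,\dots,W_{k'}$ of Lemma \ref{lem:cauchy} have length at least $cT^3$. For each such $\mu$, they therefore contain sites $x_i,y_i$ with $\eta_{x_i}=0$ and $\eta_{-y_i}=1$. Reverse these $2k'$ values.

This preserves $X(1)=0$ and raises $h(0)$ by $k'$. It raises $\en$ by at most $O(k^2N/T^5)$, which is less than $n-n'$. So the new set is $S(\mu')+\cc$, with $\mu'$ balanced, $|\mu'|\le n$ and $k+2\le D(\mu')\le2k$. The padding $\lambda$ of $\mu'$ has $D\ge k$. The double sum in \eqref{eq:flip} for the reversal is $\log\det[1/(x_i+y_j)]^2$, so Lemma \ref{lem:cauchy} gives
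\[
\log\w(\lambda)-\log\w(\mu)\ge-\pi^2k'/\tau-O(kT^2)=-(1+o(1))\pi^2k^2/T.
\]
We can recover $\mu$ from $\lambda$, $|\mu'|$, $\cc$ and the reversed sites. So each $\lambda$ arises at most $e^{O(kT)}$ times. Summing over $\mu$ completes the proof.
\end{proof}

\section{Far tails}\label{sec:far}

Theorem \ref{thm:tails}(b) reduces to a variational problem, which we solve explicitly. Extend $H$ to $\R$ by linear interpolation. For compactly supported Lipschitz functions, put
\[
Q(F)=-\iint\log|x-y|\,F'(x)F'(y)\,dx\,dy=\frac12\iint\Big(\frac{F(x)-F(y)}{x-y}\Big)^2dx\,dy.
\]
The next lemma is the energy estimate of \cite[Section 3]{RZ}. We include a proof in our normalization.

\begin{lemma}\label{lem:energy}
If $\lambda$ is balanced and $|\lambda|\le n$, then $\log\w(\lambda)=-Q(H)+O(\sqrt n)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:energy}]
We have $\sum\xi_x=0$, $\sum|\xi_x|\le2\sqrt n$ and $\sum|x\xi_x|\le n$. So the linear term in Lemma \ref{lem:coulomb} is $-\sum\xi_x\log(|x|/\sqrt n)+O(\sqrt n)=O(\sqrt n)$.

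In the quadratic term, replace $\log|x-y|$ by its average over the product of the intervals $[2j,2j+2]$ that contain $x$ and $y$, and include the terms $x=y$. The result is $-Q(H)$. The matrix of the change has entries $\frac{\sigma(x)-\sigma(y)}{2(x-y)}+O(|x-y|^{-2})$ off the diagonal and $O(1)$ on it. By Hilbert's inequality it is bounded on $\ell^2$, so the error is $O(\|\xi\|_2^2)=O(\sqrt n)$.
\end{proof}

In \eqref{eq:J} we have $1/t=\sqrt2\agm(\frac12(\kappa^{1/2}+\kappa^{-1/2}),1)$, by Gauss's formula for the arithmetic-geometric mean. So $t$ increases from $0$ to $1/\sqrt2$. Given $0<k<\sqrt{n/2}$, let $\kappa$ correspond to $t=k/\sqrt n$. Define $a<b$ by $a/b=\kappa$ and $ab=n/2$, so that $k=2a\KK'/\pi$. Let $H_*$ be the even Lipschitz function that vanishes for $x\ge b$ and satisfies
\[
H_*'=-1\ \text{ on }(0,a),\qquad H_*'(x)=-\frac2\pi\arctan\frac{a\sqrt{b^2-x^2}}{b\sqrt{x^2-a^2}}\ \text{ on }(a,b).
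\]

\begin{lemma}\label{lem:var}
We have $H_*(0)=k$, $\int H_*=n/2$ and $Q(H_*)=nJ(k/\sqrt n)$. If $\lambda$ is balanced, $|\lambda|\le n$ and $D\ge k$, then $Q(H)\ge Q(H_*)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:var}]
In the upper half-plane, with square roots asymptotic to $z$, consider
\[
\Psi(z)=2\log\frac{b\sqrt{z^2-a^2}+a\sqrt{z^2-b^2}}{(a+b)z},\qquad\Psi'(z)=\frac{2ab}{z\sqrt{z^2-a^2}\sqrt{z^2-b^2}}.
\]
We have $\operatorname{Im}\Psi=-\pi H_*'$ on $\R$ and $\Psi\sim-ab/z^2$ at infinity. So $\Psi(z)=\int H_*'(y)\,dy/(z-y)$, and $\int H_*=ab$. Also
\[
H_*(0)=\int_a^bxH_*''\,dx=\frac{2ab}\pi\int_a^b\frac{dx}{\sqrt{(x^2-a^2)(b^2-x^2)}}=k.
\]
Integration by parts shows that the bilinear form of $Q$ satisfies $Q(H_*,F)=\int F\operatorname{Re}\Psi$.

Put $c_0=\log\frac{b+a}{b-a}$ and $P=\operatorname{Re}\Psi+c_0$. The even function $P$ vanishes on $[a,b]$, decreases on $(0,a)$ and increases on $(b,\infty)$. So $P\ge0$, and
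\begin{align*}
Q(H_*)&=-c_0ab+2\int_0^a(k-x)P\,dx=-c_0ab+2ab\int_0^a\frac{(2k-x)\,dx}{\sqrt{(a^2-x^2)(b^2-x^2)}}\\
&=4ak\KK-2c_0ab=nJ(k/\sqrt n).
\end{align*}

Now $|H|$ is 1-Lipschitz and $\int|H|\le|\alpha|+|\beta|\le n/2$. Translate it so that its value at $0$ is at least $k$, and put $F=|H|-H_*$. Then $\int F\le0$. Also $F\ge0$ for $|x|\le a$ and for $|x|\ge b$, which covers the support of $P$. So $Q(H_*,F)=\int FP-c_0\int F\ge0$, and $Q(H)\ge Q(|H|)\ge Q(H_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}(b)]
Both $Z_n$ and the number of partitions of $n$ are $e^{O(\sqrt n)}$. By Lemma \ref{lem:energy}, it suffices to show that the least value of $Q(H)$ with $|\lambda|=n$ and $D\ge k$ is $nJ(k/\sqrt n)+O(\sqrt n)$.

If $k=\sqrt{n/2}$, then $|H|$ must be a translate of $(k-|x|)_+$, for which $Q=n\log4$. This value is attained by a square $\alpha$ and an empty $\beta$. For smaller $k$, Lemma \ref{lem:var} gives one inequality, and we construct a partition for the other.

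There is a partition with $\lfloor H_*(j)\rfloor$ cells of content $j$ for each $j$. Since $H_*$ is convex on each half-line, $0\le\sum_jH_*(j)-n/2\le\frac14$. So this partition has between $n/2-2b-1$ and $n/2$ cells. Lengthen its first row to get a partition $\alpha$ of $n/2$, and let $\beta$ be empty. Then $D\ge k$. The difference $F=H-H_*$ is bounded and Lipschitz with absolute constants, has total variation $O(k)$, and has support of length $O(b)$. Therefore
\[
Q(F)=\int_0^\infty\|F(\cdot+y)-F\|_2^2\frac{dy}{y^2}\le C\int_0^\infty\min(ky^2,ky,b)\frac{dy}{y^2}\le Ck\log\frac{2b}k.
\]
This is $O(\sqrt n)$, because $b/k\le1/\kappa$ and $k\le C\sqrt{n\kappa}\log(2/\kappa)$.

Finally, $\operatorname{Re}\Psi$ has integral zero, since $\Psi=O(z^{-2})$. It is negative for $|x|>a$ and is at most $2\log(2a/|x|)$ for $|x|<a$. So $|Q(H_*,F)|\le C\int|\operatorname{Re}\Psi|=O(a)$, and $Q(H)=Q(H_*)+O(\sqrt n)$.
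\end{proof}

\section{Large deviations of the shape}\label{sec:ldp}

It remains to prove Theorem \ref{thm:ldp}. Let $M=\sqrt{2n}$. We use potentials $v(t)=p(t)-t/A$, where $A>0$ and $p$ is Lipschitz with compact support. Put $\rho_v=1/(1+e^{-2v})$ and
\[
\mathcal Z(v)=\sum_{X(1)=0}\w(S)\exp\sum_xv(x/M)\big(1_S(x)-1_{x<0}\big).
\]
The corresponding probability measure is $\P^f$, with $N=AM$ and $f=\sigma\,p(\cdot/M)$.

\begin{lemma}\label{lem:free}
Under this measure, for every piecewise continuous $F$ of at most linear growth,
\[
\frac1M\sum_xF(x/M)\big(1_S(x)-1_{x<0}\big)\longrightarrow\int F(\rho_v-1_{t<0})\,dt
\]
in mean square. Moreover,
\[
\frac1M\log\mathcal Z(v)\longrightarrow\int\Big(\tfrac12\log(1+e^{2v})-v1_{t<0}\Big)dt.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:free}]
The means converge by Proposition \ref{prop:local} and \eqref{eq:onepoint}. The variances are $O(1/M)$ by \eqref{eq:cov} and \eqref{eq:onepoint}. For $p=0$, the product in \eqref{eq:Z} gives the limit $A\pi^2/24$ for $M^{-1}\log\mathcal Z(v)$, and this is the value of the integral. Along the path $\theta p$, $0\le\theta\le1$, the derivative of the left side converges boundedly to that of the right side, by the first claim with $F=p$.
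\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let $\Omega\in\mathcal C$ and $\rho=(1-\Omega')/2$. Then $\int(\rho-1_{t<0})=0$ and $\int t(\rho-1_{t<0})=\frac12\int(\Omega-|t|)\le\frac12$. For every $A$,
\begin{equation}\label{eq:legendre}
\frac12\int\ent(\rho)=\inf_p\int\Big(\tfrac12\log(1+e^{2v})-v\rho\Big).
\end{equation}
Indeed, the integrand on the right is at least $\frac12\ent(\rho)$, with equality when $\rho=\rho_v$. Outside a large interval we may take $p=0$ at small cost, and inside it we approximate a truncation of $\frac12\log\frac\rho{1-\rho}$ by Lipschitz functions. Since $\int p\rho$ is continuous in $\Omega$ and $\int t(\rho-1_{t<0})/A\in[0,1/2A]$, letting $A\to\infty$ in \eqref{eq:legendre} also shows that $\mathcal I$ is lower semicontinuous.

Let $\Sigma(\varepsilon)$ be the total weight of the partitions of $n$ with $\|L_\lambda-\Omega\|_\infty<\varepsilon$. By compactness of $\mathcal C$ and \eqref{eq:Z}, it suffices to show that the upper and lower limits of $M^{-1}\log\Sigma(\varepsilon)$ both tend to $\frac12\int\ent(\rho)$ as $\varepsilon\to0$.

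For a partition counted in $\Sigma(\varepsilon)$, summation by parts shows that the exponent in $\mathcal Z(v)$, divided by $M$, is
\[
\int p(\rho-1_{t<0})-\frac1{2A}+O(\varepsilon)+o(1)\ge\int v(\rho-1_{t<0})-\frac1{2A}+O(\varepsilon)+o(1),
\]
with constants depending on $p$. By Lemma \ref{lem:free},
\[
\limsup\frac1M\log\Sigma(\varepsilon)\le\int\Big(\tfrac12\log(1+e^{2v})-v\rho\Big)+\frac1{2A}+O(\varepsilon).
\]
Let $\varepsilon\to0$, use \eqref{eq:legendre}, and let $A\to\infty$. This proves the upper bound.

For the lower bound, we replace $\Omega$ by $\theta\Omega(\cdot/\theta)$ with $\theta\uparrow1$, and so assume that $\int t(\rho-1_{t<0})<\frac12$. Take $A=1$ and $\delta>0$. We can choose $p$ so that $\rho_v$ is arbitrarily close to $\rho$ in $L^1((1+|t|)dt)$. By Fatou's lemma we can also arrange that $\int\ent(\rho_v)\ge\int\ent(\rho)-\delta$.

Apply Lemma \ref{lem:free} with $F$ equal to $1$, $t$, $v$ and the indicators of finitely many half-lines. With probability tending to one, $S=S(\mu)+\cc$ has the following properties:
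\begin{itemize}
\item $|\mu|\le\en<n$;
\item $|\cc|/M$ is small, and the padding of $\mu$ has contour within $\varepsilon$ of $\Omega$;
\item the exponent in $\mathcal Z(v)$ is $M\int v(\rho_v-1_{t<0})+o(M)$.
\end{itemize}
There are $O(M)$ possible values of $\cc$. So the partitions $\mu$ obtained in this way have total weight at least $\exp(\frac M2\int\ent(\rho_v)-o(M))$. By Lemmas \ref{lem:energy} and \ref{lem:var}, those with $D\ge n^{1/3}$ have total weight at most $\exp(-cn^{2/3}/\log n)$, and we discard them. On the others, padding changes $\log\w$ by $o(M)$, and it is at most $n$-to-one. Hence $\liminf M^{-1}\log\Sigma(\varepsilon)\ge\frac12\int\ent(\rho)-\delta$.
\end{proof}

\end{document}
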